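\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prob}{{\bf P}}
\DeclareMathOperator{\E}{{\bf E}}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Discreteness of the Teichm\"uller drift spectrum\\ of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnoux--Yoccoz and Ivanov showed that the stretch factors on a fixed surface form a closed discrete set. We prove the same for random products: for each $m$, the Teichm\"uller drifts of the uniform measures on sets of at most $m$ mapping classes form a closed discrete set. For a set generating a non-elementary group, the drift is comparable to the joint minimal displacement in Teichm\"uller space, with constants depending only on the surface and on $m$.

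The sets need not be symmetric. To allow this, we show that the short pseudo-Anosov words of Mangahas can be chosen to be positive words.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected orientable surface of genus $\mathsf g$ with $\mathsf p$ punctures, and assume that its complexity $\xi=3\mathsf g-3+\mathsf p$ is positive. The mapping class group $\Mod(\Sigma)$ acts on the Teichm\"uller space $(\T,d_\T)$. A pseudo-Anosov element $g$ translates a geodesic by $\log\lambda(g)$, where $\lambda(g)$ is its stretch factor.

Let $\mu$ be a probability measure on $\Mod(\Sigma)$ with a finite first moment for $d_\T$. Put $w_n:=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. The {\bf Teichm\"uller drift} of $\mu$ is
\[
\ell(\mu):=\lim_{n\to\infty}\frac1n\E d_\T(X,w_nX),\qquad X\in\T.
\]
By Kingman's theorem it is also the almost sure limit of $d_\T(X,w_nX)/n$.

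A subgroup is {\bf non-elementary} if it contains a pseudo-Anosov element and is not virtually cyclic. For a non-elementary random walk, the drift is the exponential growth rate of $\lambda(w_n)$ \cite{DH,BCK}, and it is the topological entropy of the walk \cite{Mas}. If $\mu$ is the point mass at a pseudo-Anosov element $g$, then $\ell(\mu)=\log\lambda(g)$.

Arnoux and Yoccoz \cite{AY} and Ivanov \cite{I1} proved that only finitely many stretch factors on $\Sigma$ lie below any given bound. One reason is that they are algebraic integers of bounded degree which dominate their conjugates. No such description is known for the drift of a random product, and it is natural to ask whether the finiteness persists. In this paper we show that it does.

\subsection{Main results}

We write $\mu_U$ for the uniform measure on a non-empty finite set $U$.

\begin{thm}[Theorem \ref{thm.spectrum}]\label{intro.spectrum}
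For every $m\ge1$, the set
\[
\mathcal L(\Sigma,m):=\{\ell(\mu_U)\ :\ U\subset\Mod(\Sigma),\ 1\le\#U\le m\}
\]
has finite intersection with every bounded interval.
\end{thm}

There is no hypothesis on $U$ or on the group $\gen U$. The case $m=1$ is the theorem of Arnoux--Yoccoz and Ivanov. The bound on $\#U$ cannot be dropped (Remark \ref{remark.sharp}).

The main step is an estimate in terms of the {\bf joint minimal displacement} \cite{BF},
\[
L(U):=\inf_{X\in\T}\max_{u\in U}d_\T(X,uX).
\]

\begin{thm}[Corollary \ref{cor.srw}]\label{intro.srw}
For every $m$ there is $\kappa(\Sigma,m)>0$ such that
\[
\kappa(\Sigma,m)L(U)\le\ell(\mu_U)\le L(U)
\]
whenever $\#U\le m$ and $\gen U$ is non-elementary. For each $A>0$, the sets $U$ of this kind with $\ell(\mu_U)\le A$ fall into finitely many conjugacy classes.
\end{thm}

The closest earlier result is due to Fujiwara and Tanaka \cite[Theorem 8.5]{FT}. They proved the lower bound for symmetric $U$, with both sides measured in the curve graph, and deduced a gap at zero for the curve graph drift. They also proved that the drift spectrum of a hyperbolic group is discrete \cite[Corollary 8.2]{FT}; see \cite{KKS} for an earlier result on free groups.

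An estimate in the curve graph gives no finiteness statement. Let $T_a,T_b$ be the Dehn twists about two filling curves. The symmetric sets $\{T_a^{\pm n},T_b^{\pm n}\}$ have bounded displacement in the curve graph, although they are pairwise non-conjugate. Their Teichm\"uller drift has order $\log n$ by Theorem \ref{intro.srw}, and this growth comes from proper subsurfaces.

\subsection{The general theorem}

The lower bound holds for any measure that charges each element of $U$.

\begin{thm}[Theorem \ref{thm.main}]\label{intro.main}
For every $\theta\in(0,1]$ there is $\kappa_\star(\Sigma,\theta)>0$ with the following property. Let $U\subset\Mod(\Sigma)$ be a finite set generating a non-elementary group. If $\mu$ has a finite first moment and $\mu(u)\ge\theta$ for all $u\in U$, then
\[
\ell(\mu)\ge\kappa_\star(\Sigma,\theta)L(U).
\]
\end{thm}

Mangahas \cite{Man} proved that if $\gen U$ contains a pseudo-Anosov element, then it contains one of bounded word length. A random walk only produces {\bf positive words}, that is, products of elements of $U$ without inverses. We therefore need the following strengthening.

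\begin{thm}[Theorem \ref{thm.positive}]\label{intro.positive}
There is $N_0(\Sigma)$ such that, if $\gen U$ contains a pseudo-Anosov element, then some positive word in $U$ of length at most $N_0(\Sigma)$ is pseudo-Anosov.
\end{thm}

\subsection{An application}

It was shown in \cite{AGG} that the drift of a fixed random walk on a surface group is a proper function of the hyperbolic structure. We obtain an analogue for homomorphisms into $\Mod(\Sigma)$, which need not be injective.

\begin{cor}[Corollary \ref{cor.hom}]
Let $\nu$ be a probability measure with a finite first moment on a finitely generated group $\Gamma$, whose support generates $\Gamma$ as a semigroup. For every $A>0$, there are only finitely many conjugacy classes of homomorphisms $\rho:\Gamma\to\Mod(\Sigma)$ with non-elementary image and $\ell(\rho_*\nu)\le A$.
\end{cor}

\subsection{Key ideas in the proofs}

We control backtracking in the curve graph and measure length in its subsurfaces.

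For the first task we use Schottky sets \cite{BMSS} and Gou\"ezel's deviation estimate \cite{G}, in the quantitative form of \cite{FT}. As in \cite[Section 5]{FT}, the Schottky set consists of words of bounded length, and its constants are proportional to the joint minimal displacement in the curve graph. Theorem \ref{intro.positive} lets us use positive words.

For the second task we use the formula of Choi--Rafi and Watanabe for intersection numbers in terms of subsurface projections. When a short word occurs between two suitable Schottky elements, the large projections in its middle survive in the whole product. Such occurrences have a definite frequency, and uniform transience keeps a subsurface from being counted too often. So the drift bounds these middle projections (Proposition \ref{prop.local}).

It remains to recover $L(U)$ from middle projections alone. For this we take as basepoint a short curve on the Teichm\"uller axis of a short pseudo-Anosov word $g$. The projections near the two ends of a word $g^iug^j$ are then bounded in terms of $\log\lambda(g)$, which by periodicity is itself bounded by middle projections.

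\bigskip

Section \ref{sec.pre} collects the results that we quote. Section \ref{sec.positive} treats positive words, and Section \ref{sec.schottky} constructs the Schottky set. The probabilistic estimate is in Section \ref{sec.rw}. We prove the general theorem in Section \ref{sec.main} and deduce the results on drift spectra in Section \ref{sec.spectra}.

\section{Preliminaries}\label{sec.pre}

Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\Sigma$ unless we say otherwise. Those in $\lesssim_\theta$ may also depend on $\theta$. We write $U^n$ for the set of positive words of length at most $n$, and $\log^+t:=\log\max\{t,1\}$.

\subsection{Hyperbolic spaces}

Let $(Z,d)$ be a $\delta$-hyperbolic geodesic space, with Gromov product $(x,y)_z$. Every point of a geodesic $[x,y]$ is at distance at least $(x,y)_z$ from $z$. The stable translation length of an isometry $g$ is denoted by $\tau(g)$.

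\begin{lemma}[Lemmas 3.5, 3.7 and 3.8, \cite{G}]\label{lemma.chain}
Let $C\ge0$ and $r\ge1$.
\begin{enumerate}[(1)]
\item If $(x,z)_y\le C$, $(y,w)_z\le C+\delta$ and $d(y,z)\ge2C+2\delta+1$, then $(x,w)_y\le C+\delta$.
\item Suppose that $x_0,\dots,x_n$ satisfy $(x_{i-1},x_{i+1})_{x_i}\le C$ and $d(x_{i-1},x_i)\ge2C+4\delta+r$ for all $i$. Then $d(x_0,x_n)\ge rn$, and $(x_0,x_n)_{x_i}\le C+2\delta$ for all $i$.
\end{enumerate}
\end{lemma}

A finite set $S$ of isometries is $(\eta,C,D)$-{\bf Schottky} at $o$ if $d(o,so)\ge D$ for all $s\in S$ and, for any $x,y\in Z$, each of the inequalities
\[
(sx,y)_o\le C,\qquad(s^{-1}x,y)_o\le C
\]
holds for at least $(1-\eta)\#S$ elements $s\in S$.

The next statement is \cite[Proposition 6.5]{FT} applied to the metric $d/r$. It is a quantitative form of \cite[Theorem 1.1]{G}.

\begin{prop}\label{prop.deviation}
Given an integer $Q\ge1$ and $\theta'\in(0,1]$, there are $c>0$ and $n_0$ with the following property. Let $r>0$, and let $S$ be $(1/100,C,D)$-Schottky at $o$ with $D\ge20C+100\delta+r$. If $\mu$ is countably supported and $\mu^{*Q}\ge\theta'\mu_S^{*2}$, then
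\[
\Prob\big(d(o,w_no)\le crn\big)\le2e^{-cn}\qquad\text{for all }n\ge n_0.
\]
\end{prop}

\begin{thm}[Theorem 1.4, \cite{BF}]\label{thm.bochi}
There is an absolute constant $K_{\rm BF}$ such that every finite set $U$ of isometries of $Z$ satisfies
\[
\inf_{x\in Z}\max_{u\in U}d(x,ux)\le\max_{g\in U^2}\tau(g)+K_{\rm BF}\delta.
\]
\end{thm}

\subsection{The curve graph and quasi-axes}

From now on $(Z,d)$ is the curve graph $\C$ of $\Sigma$, which is the Farey graph when $\xi=1$. It is $\delta$-hyperbolic. An element $g$ is pseudo-Anosov if and only if $\tau(g)>0$, and then $\tau(g)\ge\tau_0$ for a constant $\tau_0=\tau_0(\Sigma)>0$ \cite{MM1}.

For pseudo-Anosov $g$, let $\Ax(g)$ be the set of curves that minimize extremal length at some point of the Teichm\"uller axis of $g$. By \cite{MM1} this is a $g$-invariant unparametrized quasi-geodesic, with constants depending only on $\Sigma$. The minimal extremal length on any $X\in\T$ is $O(1)$. Moreover,
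\begin{equation}\label{eq.ext}
i(\alpha,\beta)^2\le\Ext_X(\alpha)\Ext_X(\beta),\qquad
e^{2d_\T(X,X')}=\sup_\gamma\frac{\Ext_{X'}(\gamma)}{\Ext_X(\gamma)},
\end{equation}
where $\gamma$ ranges over curves; see \cite{GM,Ke}. It follows that
\begin{equation}\label{eq.systole}
i(\alpha,g^j\alpha)\lesssim\lambda(g)^{|j|}\qquad\text{for }\alpha\in\Ax(g),\ j\in\Z.
\end{equation}
We also use Thurston's formula $\log\lambda(g)=\lim_n\frac1n\log i(\alpha,g^n\alpha)$ \cite{FM}.

The stabilizer $E(g)$ of the pair of endpoints of $\Ax(g)$ is virtually cyclic. A pseudo-Anosov element $h\notin E(g)$ shares no endpoint with $g$, and is called {\bf independent} of $g$. The action on $\C$ is acylindrical; see \cite{Bo}, and \cite[Proposition 5.2]{O} for $\xi=1$. Hence \cite[Lemma 4]{Fu} gives the following bound on overlaps:
\begin{equation}\label{eq.overlap}
\operatorname{diam}\pi_g(\Ax(h))\lesssim\tau(g)+\tau(h)\qquad\text{if $g$ and $h$ are independent}.
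\end{equation}
Here $\pi_g$ is the nearest point projection to $\Ax(g)$.

\begin{lemma}\label{lemma.orbit}
Let $g$ be pseudo-Anosov, $r\ge1$, and $d(x,gx)\le r$.
\begin{enumerate}[(1)]
\item We have $d(x,\Ax(g))=O(r)$, and $(g^{-i}x,g^jx)_x=O(r)$ for $i,j\ge0$. A geodesic $[g^{-i}x,g^jx]$ lies in the $O(r)$-neighborhood of $\{g^lx:-i\le l\le j\}$.
\item If $h$ is independent of $g$ and $d(x,hx)\le r$, then $(g^ix,h^jx)_x=O(r)$ for all $i,j\in\Z$.
\end{enumerate}
\end{lemma}

\proof
Since $\tau(g)\ge\tau_0$, a bounded power $g^n$ moves the points of $\Ax(g)$ far compared with $\delta$. Then $2d(x,\Ax(g))\le d(x,g^nx)+O(1)=O(r)$. So the points $g^lx$ are $O(r)$-close to points that progress along $\Ax(g)$ in steps of size $O(r)$. This gives (1).

If $(g^ix,h^jx)_x=t$, then (1) shows that $\Ax(g)$ and $\Ax(h)$ are $O(1)$-close along a length $t-O(r)$. As $\tau(g),\tau(h)\le r$, we get $t=O(r)$ from \eqref{eq.overlap}.
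\qed

\subsection{Subsurface projections}

A {\bf domain} is a connected essential subsurface that is an annulus or has positive complexity. A multicurve {\bf crosses} a domain $Y$ if its projection to the curve graph of $Y$ is non-empty. This projection has diameter at most $2$. We write $d_Y(x,y)$ for the diameter of the union of the projections of $x$ and $y$, and set $d_Y(x,y)=0$ if one of them is empty. Two domains {\bf overlap} if the boundary of each crosses the other. We use three results.

\begin{itemize}
\item {\bf Bounded geodesic image} \cite{MM2}. There is $M=M(\Sigma)\ge1$ such that $d_Y(x,y)\le M$ whenever $Y$ is a proper domain and all vertices of a geodesic $[x,y]$ cross $Y$. This applies if the geodesic stays at distance at least $3$ from some component of $\partial Y$.

\item {\bf Behrstock's inequality} \cite{Be}, with the constants given in \cite{Man}. If $Y$ and $Y'$ overlap, $x$ crosses both, and $d_Y(x,\partial Y')\ge10$, then $d_{Y'}(x,\partial Y)\le4$.

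\item {\bf The intersection formula} \cite{CR,W}. For every sufficiently large threshold $K$, the quantity $1+\log^+i(x,y)$ is comparable to $1+d(x,y)$ plus the sum, over proper domains $Y$ with $d_Y(x,y)\ge K$, of $d_Y(x,y)$ for non-annular $Y$ and $\log d_Y(x,y)$ for annular $Y$. The constants depend on $\Sigma$ and $K$.
\end{itemize}

Fix such a threshold $K\ge2M$. For $j=0,1,2$ put $\varphi_{j,Y}(t):=0$ if $t<K+2jM$. Otherwise put $\varphi_{j,Y}(t):=t$ for non-annular $Y$, and $\varphi_{j,Y}(t):=\log t$ for annular $Y$. For a family $\Y$ of proper domains, let
\[
\Phi_j(x,y;\Y):=\sum_{Y\in\Y}\varphi_{j,Y}(d_Y(x,y)).
\]
We omit $\Y$ when it consists of all proper domains. The intersection formula reads
\begin{equation}\label{eq.formula}
1+\log^+i(x,y)\asymp1+d(x,y)+\Phi_j(x,y),\qquad j=0,1,2.
\end{equation}
Additive errors are absorbed by lowering the threshold:
\begin{equation}\label{eq.threshold}
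t\le t'+2M\quad\Longrightarrow\quad\varphi_{j+1,Y}(t)\le2\varphi_{j,Y}(t').
\end{equation}

\subsection{Pure subgroups}\label{sec.pure}

The facts below are due to Ivanov \cite{I2}; see \cite[Section 2]{Man} for this formulation. Fix a normal subgroup $\Mod_0$ of finite index $I$ in $\Mod(\Sigma)$ consisting of pure elements, for instance the kernel of the action on homology modulo $3$. If an element of $\Mod_0$ preserves a multicurve, then it preserves each of its curves and each complementary component. Its restriction to a component is trivial or has infinite order.

A subgroup of $\Mod_0$ has a canonical reduction multicurve. Its restriction to each complementary component is trivial or contains a pseudo-Anosov element. The {\bf domains of} $a\in\Mod_0$ are the components on which $a$ is pseudo-Anosov, together with the annuli about those reduction curves that bound no such component. Their union is the {\bf active subsurface} of $a$. We need the following properties.

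\begin{enumerate}[(P1)]
\item The element $a$ moves a curve $\gamma$ if and only if $\gamma$ crosses a domain of $a$.
\item There is $c_0(\Sigma)>0$ such that $d_Y(\gamma,a^n\gamma)\ge c_0|n|$ whenever $\gamma$ crosses a domain $Y$ of $a$.
\item If the curves fixed by $a'$ form a proper subset of those fixed by $a$, then the active subsurface of $a'$ strictly contains that of $a$. A strictly increasing chain of non-empty active subsurfaces has length at most $2\xi$.
\end{enumerate}

\subsection{A norm on the mapping class group}

Let $P=\{\alpha,\beta\}$ be a filling pair of curves. Put $i(\gamma,P):=i(\gamma,\alpha)+i(\gamma,\beta)$ and
\[
\|w\|:=2\sum_{x,y\in P}i(x,wy).
\]

\begin{lemma}\label{lemma.norm}
We have $\|w^{-1}\|=\|w\|$ and $\|ww'\|\le\|w\|\,\|w'\|$. There is $X_P\in\T$ such that
\[
d_\T(X_P,wX_P)\le\log\big(2\|1\|\,\|w\|\big)\qquad\text{for all }w\in\Mod(\Sigma).
\]
\end{lemma}

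\proof
Represent all curves by hyperbolic geodesics. The complement of $P$ consists of discs and once-punctured discs, and two simple geodesic arcs in such a region meet at most twice. Hence
\begin{equation}\label{eq.product}
i(\gamma,\eta)\le2\,i(\gamma,P)\,i(\eta,P).
\end{equation}
This gives submultiplicativity, and also $i(w\gamma,P)\le\|w\|\,i(\gamma,P)$. The symmetry of the norm is clear.

Let $X_P$ be the square-tiled surface dual to $\alpha\cup\beta$, which has area $n=i(\alpha,\beta)$. The flat length of $\gamma$ is at least $i(\gamma,P)/2$, so $\Ext_{X_P}(\gamma)\ge i(\gamma,P)^2/4n$. By \cite{GM} and \eqref{eq.product},
\[
\Ext_{X_P}(\gamma)=\sup_\eta\frac{i(\gamma,\eta)^2}{\Ext_{X_P}(\eta)}\le16n\,i(\gamma,P)^2.
\]
Now \eqref{eq.ext} gives $d_\T(X_P,wX_P)\le\log(8n\|w\|)$, and $\|1\|=4n$.
\qed

\medskip

Conversely, for fixed curves $x,y$ and fixed $X\in\T$, \eqref{eq.ext} gives
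\begin{equation}\label{eq.upper}
\log^+i(x,wy)\le d_\T(X,wX)+{\rm const}(x,y,X).
\end{equation}
Therefore $\ell(\mu)=\lim_n\frac1n\log\|w_n\|$ almost surely, for any choice of $P$.

\section{Positive pseudo-Anosov words}\label{sec.positive}

We begin with a counterpart, for pseudo-Anosov elements, of Fathi's theorem on Dehn twists \cite{Fa}.

\begin{lemma}\label{lemma.power}
Let $g$ be pseudo-Anosov and $u\notin E(g)$. For all but $O(1)$ integers $m$, the element $g^mu$ is pseudo-Anosov and $\tau(g^mu)\ge\tau(g)$.
\end{lemma}

\proof
By \eqref{eq.overlap}, the sets $\pi_g(u\Ax(g))$ and $\pi_g(u^{-1}\Ax(g))$ have diameter $O(\tau(g))$. Choose a point $p$ in the first and a point $q$ in the second. Let $B=B(\Sigma)$ be large. Since $d(g^mp,g^{m'}p)\ge|m-m'|\tau(g)$, the inequality
\[
d(q,g^mp)\ge B\tau(g)
\]
fails for at most $2B+1$ integers $m$. Suppose that it holds, and put $f=g^mu$.

Take $x\in\Ax(g)$ halfway between $q$ and $g^mp$, up to $O(1)$. The point $f^{-1}x$ lies on $u^{-1}\Ax(g)$, so it projects $O(\tau(g))$-close to $q$. The point $fx$ lies on $g^mu\Ax(g)$, so it projects $O(\tau(g))$-close to $g^mp$. These projections are far from $x$ and on opposite sides of it. Thus $(f^{-1}x,fx)_x=O(1)$ and $d(x,fx)\ge(B/2-O(1))\tau(g)$. For $B$ large, Lemma \ref{lemma.chain} (2) applied to the points $f^jx$ gives $\tau(f)\ge\tau(g)$.
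\qed

\medskip

The next lemma combines two pure elements without using inverses. The argument for overlapping domains is of the kind used in \cite{Man,CLM}.

\begin{lemma}\label{lemma.combine}
There is $R_1=R_1(\Sigma)$ such that, for all $a,b\in\Mod_0$, one can find $1\le m,n\le R_1$ for which every curve fixed by $a^mb^n$ is fixed by both $a$ and $b$.
\end{lemma}

\proof
Call a domain $Y$ of $a$ or $b$ {\bf maximal} if, for every domain $Y'$ of $a$ or $b$ that is crossed by $\partial Y$, the two domains overlap. Equivalently, $Y$ is not essentially nested in such a $Y'$. By (P1), a curve moved by $a$ or $b$ crosses a domain of one of them, and hence crosses a maximal one. There are $O(1)$ maximal domains.

It is thus enough to prove the following for each maximal $Y$. There are only $O(R_1)$ pairs $(m,n)\in[1,R_1]^2$ such that $f=a^mb^n$ fixes a curve $\sigma$ crossing $Y$. Conjugation by $b^n$ exchanges $a^mb^n$ with $b^na^m$ and preserves the domains of $b$. So we may assume that $Y$ is a domain of $a$.

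\smallskip
{\it Case 1: $Y$ overlaps no domain of $b$.}
By maximality and (P1), the element $b$ fixes $\partial Y$, and so it preserves $Y$.

Suppose that $Y$ is not an annulus. If $\sigma$ exists, then $f|_Y$ has a bounded orbit in the curve graph of $Y$, so it is not pseudo-Anosov. Fix $n$. If $b^n|_Y\notin E(a|_Y)$, then Lemma \ref{lemma.power} for the surface $Y$ leaves $O(1)$ values of $m$. Otherwise $a|_Y$ and $b^n|_Y$ generate a torsion-free virtually cyclic group. This group is cyclic, which leaves at most one value of $m$.

Suppose that $Y$ is an annulus. Its curve graph is coarsely a line. Each $h\in\gen{a,b}$ shifts all points of this line by $t(h)+O(1)$, where $t(h^n)=nt(h)$. By (P2) we have $|t(a)|\ge c_0$. If $\sigma$ exists, then $mt(a)+nt(b)=O(1)$. For each $n$ this again leaves $O(1)$ values of $m$.

\smallskip
{\it Case 2: $Y$ overlaps a domain $Y'$ of $b$.}
Let $B=2K+40$. We show that $\sigma$ does not exist if $m,n\ge B/c_0$. For $j\in\Z$ put
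\[
Y_{2j}:=f^jY,\qquad Y_{2j+1}:=f^ja^mY'.
\]
Then $Y_{-1}=Y'$, consecutive domains overlap, and (P2) gives
\begin{equation}\label{eq.large}
d_{Y_i}(\partial Y_{i-1},\partial Y_{i+1})\ge B\qquad\text{for all }i.
\end{equation}

We claim that, for $i<j$, the multicurve $\partial Y_j$ crosses $Y_i$ and
\begin{equation}\label{eq.order}
d_{Y_i}(\partial Y_j,\partial Y_{i+1})\le4.
\end{equation}
This is clear for $i=j-1$. If it holds for $i+1<j$, then $d_{Y_{i+1}}(\partial Y_j,\partial Y_i)\ge B-4$ by \eqref{eq.large}. Hence $\partial Y_j$ intersects $\partial Y_i$, and Behrstock's inequality gives \eqref{eq.order} for $i$. In particular the domains $Y_i$ are distinct.

Suppose that $\sigma$ exists. The argument just given also applies to the reversed sequence. So by \eqref{eq.large} we may assume that $d_{Y_0}(\sigma,\partial Y_1)\ge B/2$. Since $f$ fixes $\sigma$, we have $d_{Y_{2i}}(\sigma,\partial Y_{2i+1})\ge B/2$ for all $i$. By \eqref{eq.order},
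\[
d_{Y_{2i}}(\sigma,\partial Y_0)\ge B/2-4\qquad\text{for all }i<0.
\]
Some component $\gamma$ of $\partial Y_0$ then has $d_{Y_{2i}}(\sigma,\gamma)\ge K$ for infinitely many $i$. This contradicts \eqref{eq.formula}.
\qed

\medskip

We record how to generate $\gen U\cap\Mod_0$ by positive words. Let $\mathcal G$ be the directed Cayley graph of the finite group $\gen U/(\gen U\cap\Mod_0)$, with edges labelled by $U$. It has at most $I$ vertices and is strongly connected. A {\bf first return word} is a positive word labelling a loop at the identity vertex that does not visit this vertex in between.

\begin{lemma}\label{lemma.return}
The first return words of length at most $2I$ generate $\pi_1(\mathcal G)$. Hence they generate $\gen U\cap\Mod_0$.
\end{lemma}

\proof
For each vertex $x$, choose directed paths $p_x$ from the identity to $x$ and $q_x$ from $x$ to the identity, both of length less than $I$. If an edge $u$ goes from $x$ to $y$, then
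\[
p_xup_y^{-1}=(p_xuq_y)(p_yq_y)^{-1}.
\]
So the directed loops of length at most $2I$ generate $\pi_1(\mathcal G)$. Each of them is a product of first return words of length at most $2I$.
\qed

\begin{thm}\label{thm.positive}
There is $N_0=N_0(\Sigma)$ such that, if $\gen U$ contains a pseudo-Anosov element, then so does $U^{N_0}$.
\end{thm}

\proof
Start with $f_0=1$. Suppose that some curve fixed by $f_j$ is moved by a generator $b$ from Lemma \ref{lemma.return}. Then put $f_{j+1}=f_j^mb^n$, with $m,n$ given by Lemma \ref{lemma.combine}. The set of fixed curves strictly decreases, so by (P3) the process stops after at most $2\xi$ steps.

The last element $f$ is a positive word of bounded length, and every curve fixed by $f$ is fixed by $\gen U\cap\Mod_0$. This group contains a pseudo-Anosov element, so $f$ fixes no curve. Being pure, $f$ is pseudo-Anosov.
\qed

\section{Schottky sets of positive words}\label{sec.schottky}

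In this section and the next, $U$ is a finite set such that $1\in U$ and $\gen U$ is non-elementary. Put
\[
\Lambda:=1+\inf_{x\in\C}\max_{u\in U}d(x,ux).
\]
The construction below follows \cite[Proposition 5.4]{FT}. The differences are that all words are positive and that the basepoint lies on $\Ax(g)$.

\begin{prop}\label{prop.schottky}
There are $N=N(\Sigma)$, a pseudo-Anosov element $g\in U^N$, a curve $\alpha\in\Ax(g)$, and a set $S\subset U^N$ with the following properties.
\begin{enumerate}[(1)]
\item We have $\tau(g)\ge\Lambda$, and $d(\alpha,u\alpha)=O(\Lambda)$ for all $u\in U$.
\item The set $S$ is $(1/100,C,D)$-Schottky at $\alpha$, where $C=O(\Lambda)$ and $D\ge20C+100\delta+\Lambda$.
\end{enumerate}
\end{prop}

\proof
Some positive word of bounded length has translation length $\gtrsim\Lambda$. This follows from Theorem \ref{thm.bochi} if $\Lambda\ge2K_{\rm BF}\delta+2$, and from Theorem \ref{thm.positive} otherwise. Let $g$ be a bounded power of this word with $\tau(g)\ge\Lambda$.

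Choose $o\in\C$ with $d(o,uo)\le\Lambda$ for all $u\in U$. By Lemma \ref{lemma.orbit}, there is $\alpha\in\Ax(g)$ at distance $O(\Lambda)$ from $o$. This proves (1).

Since $\gen U$ is non-elementary, some $u\in U$ is not in $E(g)$. By Lemma \ref{lemma.power} there is a bounded $m\ge1$ such that $h=g^mu$ is pseudo-Anosov with $\tau(h)\ge\Lambda$. It is independent of $g$. Lemma \ref{lemma.orbit} gives $C_1=O(\Lambda)$ such that
\[
(x\alpha,y\alpha)_\alpha\le C_1\quad\text{for all $k\ge1$ and distinct }x,y\in\{g^{\pm k},h^{\pm k}\}.
\]
Fix a bounded $k$ with $k\Lambda\ge2C_1+4\delta+\Lambda$. Then Lemma \ref{lemma.chain} (2), with $r=\Lambda$, applies to the images of $\alpha$ under the prefixes of any reduced word in $g^k$ and $h^k$.

For an integer $l$ to be chosen, let
\[
S:=\big\{(x_1\cdots x_8)^l\ :\ x_i\in\{g^k,h^k\}\big\}.
\]
Each $s\in S$ satisfies $d(\alpha,s\alpha)\ge8l\Lambda$. Two distinct words in $S$ share at most $7$ initial letters and at most $7$ final letters. Hence, for $s\ne s'$,
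\[
(s\alpha,s'\alpha)_\alpha\le C_2,\qquad(s^{-1}\alpha,s'^{-1}\alpha)_\alpha\le C_2,
\]
where $C_2=O(\Lambda)$ does not depend on $l$. Put $C=C_2+2\delta$, and choose a bounded $l$ such that $D:=8l\Lambda\ge20C+100\delta+\Lambda$. In particular $\#S=256$.

Let $x,y\in\C$. By hyperbolicity, at most one $s\in S$ has $(s\alpha,y)_\alpha>C_2+\delta$, and at most one has $(s^{-1}\alpha,x)_\alpha>C_2+\delta$. For every other $s$, Lemma \ref{lemma.chain} (1) applied to $y,\alpha,s\alpha,sx$ gives $(sx,y)_\alpha\le C$. The same argument applies to the inverses. Since $2/256<1/100$, this proves (2).
\qed

\section{Subsurface projections along a random walk}\label{sec.rw}

Keep $g,\alpha,S,C,N$ from Proposition \ref{prop.schottky}. Let $\mu$ have a finite first moment, with $\mu(u)\ge\theta$ for all $u\in U$. Since $1\in U$, every element of $U^q$ has $\mu^{*q}$-mass at least $\theta^q$. In particular $\mu^{*2N}\ge\theta^{2N}\mu_S^{*2}$. By Proposition \ref{prop.deviation}, there are $c>0$ and $n_0$, depending only on $\Sigma$ and $\theta$, such that
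\begin{equation}\label{eq.transient}
\Prob\big(d(\alpha,w_n\alpha)\le c\Lambda n\big)\le2e^{-cn}\qquad\text{for }n\ge n_0.
\end{equation}
By \eqref{eq.formula} and \eqref{eq.upper},
\begin{equation}\label{eq.limsup}
\limsup_{n\to\infty}\frac1n\E\big[d(\alpha,w_n\alpha)+\Phi_0(\alpha,w_n\alpha)\big]\lesssim\ell(\mu).
\end{equation}
These two inequalities give
\begin{equation}\label{eq.Lambda}
1\le\Lambda\lesssim_\theta\ell(\mu).
\end{equation}

For $R>0$, let $\Y_R$ be the family of proper domains whose boundary curves all lie within distance $R$ of $\alpha$.

\begin{prop}\label{prop.local}
Let $R\le R_0\Lambda$ and $a,b\in U^{N'}$. Suppose that $x=a^{-1}\alpha$ and $y=b\alpha$ are both at distance at least $R+C+3$ from $\alpha$. Then
\[
\Phi_1(x,y;\Y_R)\le A\,\ell(\mu),
\]
where $A$ depends only on $\Sigma$, $\theta$, $R_0$ and $N'$.
\end{prop}

\proof
Put $q=N+N'$ and $p=\theta^{2q}$. Fix $n$, and let $q\le t\le n-q$. Set
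\[
z=w_{t-q}^{-1}\alpha,\qquad z'=g_{t+q+1}\cdots g_n\alpha.
\]
Call $t$ {\bf good} if there are $s,s'\in S$ such that
\begin{gather*}
g_{t-q+1}\cdots g_t=sa,\qquad(s^{-1}z,a\alpha)_\alpha\le C,\\
g_{t+1}\cdots g_{t+q}=bs',\qquad(s'z',b^{-1}\alpha)_\alpha\le C.
\end{gather*}
The points $z,z'$ are independent of the $2q$ increments involved. Since $S$ is Schottky, some $s$ and $s'$ satisfy the two inequalities. So $t$ is good with probability at least $p$.

Suppose that $t$ is good. Then $w_t^{-1}\alpha=a^{-1}s^{-1}z$, and therefore
\[
(w_t^{-1}\alpha,x)_\alpha=d(\alpha,x)-(s^{-1}z,a\alpha)_\alpha\ge R+3.
\]
Thus a geodesic from $x$ to $w_t^{-1}\alpha$ stays at distance at least $3$ from $\partial Y$, for every $Y\in\Y_R$. The same holds for a geodesic from $y$ to $w_t^{-1}w_n\alpha=bs'z'$. By the bounded geodesic image theorem and \eqref{eq.threshold},
\begin{equation}\label{eq.good}
\Phi_1(x,y;\Y_R)\le2\,\Phi_0(\alpha,w_n\alpha;w_t\Y_R).
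\end{equation}

Next we bound the number of times a domain is counted. Let
\[
V_t:=\#\{0\le j\le n\ :\ d(w_j\alpha,w_t\alpha)\le2R\}.
\]
The distance $d(w_j\alpha,w_t\alpha)$ has the same law as $d(\alpha,w_{|j-t|}\alpha)$. Since $R\le R_0\Lambda$, \eqref{eq.transient} gives $\E V_t\le B$, where $B$ depends only on $\Sigma$, $\theta$ and $R_0$. Call $t$ {\bf useful} if it is good and $V_t\le2B/p$. By Markov's inequality, $t$ is useful with probability at least $p/2$.

If a domain belongs to both $w_t\Y_R$ and $w_j\Y_R$, then $d(w_j\alpha,w_t\alpha)\le2R$. So each domain belongs to $w_t\Y_R$ for at most $2B/p$ useful times $t$. Summing \eqref{eq.good} over the useful times and taking expectations, we obtain
\[
\frac p2(n-2q)\,\Phi_1(x,y;\Y_R)\le\frac{4B}p\E\Phi_0(\alpha,w_n\alpha).
\]
Divide by $n$ and use \eqref{eq.limsup}.
\qed

\section{Main result: a uniform lower bound for the drift}\label{sec.main}

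\begin{thm}\label{thm.main}
Let $U\subset\Mod(\Sigma)$ be a finite set generating a non-elementary group. Let $\mu$ have a finite first moment and satisfy $\mu(u)\ge\theta$ for all $u\in U$. Then $L(U)\lesssim_\theta\ell(\mu)$.
\end{thm}

The proof will follow two lemmas. Replacing $\mu$ by its average with the point mass at the identity halves the drift. So we may assume that $1\in U$, and use the notation of Sections \ref{sec.schottky} and \ref{sec.rw}. Put
\[
V:=\{1\}\cup\big(U^2\setminus E(g)\big).
\]

Apply Lemma \ref{lemma.orbit} to $g$, and to the pairs $g,vgv^{-1}$ with $v\in V\setminus\{1\}$. We obtain $C_3=O(\Lambda)$ such that
\begin{equation}\label{eq.C3}
d(\alpha,v\alpha)\le C_3,\qquad(g^{-i}\alpha,vg^j\alpha)_\alpha\le C_3\qquad(v\in V,\ i,j\ge0),
\end{equation}
and such that every geodesic $[g^{-n}\alpha,g^n\alpha]$ lies in the $C_3$-neighborhood of $\{g^j\alpha:|j|\le n\}$. Let $R:=3C_3+\delta+10$, and choose a bounded integer $k$ with
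\[
k\Lambda\ge R+C+2C_3+3.
\]
Define
\[
\Psi:=\max_{v\in V}\Phi_1(g^{-k}\alpha,vg^k\alpha;\Y_R).
\]
Since $\tau(g)\ge\Lambda$, Proposition \ref{prop.local} applies with $a=g^k$ and $b=vg^k$. Together with \eqref{eq.Lambda}, it gives
\begin{equation}\label{eq.Psi}
\Psi+\Lambda\lesssim_\theta\ell(\mu).
\end{equation}
It remains to prove the deterministic inequality $L(U)\lesssim\Psi+\Lambda$.

For $j\ge k$, \eqref{eq.C3} shows that $(g^k\alpha,g^j\alpha)_\alpha$ and $(g^{-k}\alpha,g^{-j}\alpha)_\alpha$ are at least $k\Lambda-C_3$. Hence the geodesics $[g^{-k}\alpha,g^{-j}\alpha]$ and $[vg^k\alpha,vg^j\alpha]$ stay at distance at least $R+3$ from $\alpha$. By the bounded geodesic image theorem, for $Y\in\Y_R$, $v\in V$ and $j\ge k$,
\begin{equation}\label{eq.tails}
d_Y(g^{-k}\alpha,g^{-j}\alpha)\le M,\qquad d_Y(vg^k\alpha,vg^j\alpha)\le M.
\end{equation}
With \eqref{eq.threshold}, this yields
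\begin{equation}\label{eq.middle}
\Phi_2(g^{-i}\alpha,vg^j\alpha;\Y_R)\le2\Psi\qquad(v\in V,\ i,j\ge k).
\end{equation}

\begin{lemma}\label{lemma.stretch}
We have $\log\lambda(g)\lesssim\Psi+\Lambda$.
\end{lemma}

\proof
Let $n\ge2k$. Suppose that $Y$ contributes to $\Phi_2(g^{-n}\alpha,g^n\alpha)$. Then some vertex of a geodesic $[g^{-n}\alpha,g^n\alpha]$ does not cross $Y$, so $Y\in g^j\Y_R$ for some $|j|\le n$. Hence
\[
\Phi_2(g^{-n}\alpha,g^n\alpha)\le\sum_{|j|\le n}\Phi_2(g^{-n-j}\alpha,g^{n-j}\alpha;\Y_R).
\]
By \eqref{eq.middle}, each term with $|j|\le n-k$ is at most $2\Psi$. If $j>n-k$, then by \eqref{eq.tails} the term is at most $2\Phi_1(g^{-k}\alpha,g^{n-j}\alpha)$, where $0\le n-j<k$. This is bounded independently of $n$. The terms with $j<k-n$ are similar.

Also $d(g^{-n}\alpha,g^n\alpha)=O(n\Lambda)$. By \eqref{eq.formula},
\[
\limsup_{n\to\infty}\frac1{2n}\log i(g^{-n}\alpha,g^n\alpha)\lesssim\Psi+\Lambda.
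\]
The left side is $\log\lambda(g)$.
\qed

\medskip

By \eqref{eq.systole} and Lemma \ref{lemma.stretch},
\begin{equation}\label{eq.gpowers}
\log^+i(\alpha,g^j\alpha)\lesssim\Psi+\Lambda\qquad\text{for }|j|\le3k.
\end{equation}
This is the point where we use that $\alpha$ is short on the Teichm\"uller axis of $g$.

\begin{lemma}\label{lemma.split}
For $v\in V$ and $i,j\in\{k,2k\}$, the curves $x=g^{-i}\alpha$ and $y=vg^j\alpha$ satisfy $\log^+i(x,y)\lesssim\Psi+\Lambda$.
\end{lemma}

\proof
Let $Y$ be a proper domain that is not in $\Y_R$, and let $\gamma$ be a component of $\partial Y$ with $d(\alpha,\gamma)>R$. Fix geodesics $[x,\alpha]$, $[\alpha,v\alpha]$ and $[v\alpha,y]$. The second has length at most $C_3$, so it stays at distance more than $3$ from $\gamma$.

The first and the third cannot both come within distance $3$ of $\gamma$. Otherwise we would have $(x,\gamma)_\alpha\ge R-6$ and $(\gamma,y)_\alpha\ge R-6-2C_3$. Then $(x,y)_\alpha\ge R-6-2C_3-\delta>C_3$, contrary to \eqref{eq.C3}.

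By the bounded geodesic image theorem,
\[
d_Y(x,y)\le\max\{d_Y(x,\alpha),\,d_Y(v\alpha,y)\}+2M.
\]
Sum over these $Y$ using \eqref{eq.threshold}, and use \eqref{eq.middle} for the domains in $\Y_R$. We get
\[
\Phi_2(x,y)\le2\Psi+2\Phi_1(g^{-i}\alpha,\alpha)+2\Phi_1(\alpha,g^j\alpha).
\]
The last two terms are $O(\Psi+\Lambda)$ by \eqref{eq.formula} and \eqref{eq.gpowers}. Since $d(x,y)=O(\Lambda)$, the claim follows from \eqref{eq.formula}.
\qed

\proof[Proof of Theorem \ref{thm.main}]
The pair $P=\{\alpha,g^k\alpha\}$ fills, because $d(\alpha,g^k\alpha)\ge3$. Consider the associated norm. By \eqref{eq.gpowers},
\[
\log\|g^j\|\lesssim\Psi+\Lambda\qquad\text{for }|j|\le2k.
\]
For $v\in V$, the four intersection numbers that define $\|g^{2k}vg^k\|$ are those of Lemma \ref{lemma.split}. By submultiplicativity, $\log\|v\|\lesssim\Psi+\Lambda$ for all $v\in V$.

Fix $u_0\in U\setminus E(g)$. Every $u\in U$ either belongs to $V$, or lies in $E(g)$ and equals $(uu_0)u_0^{-1}$ with $uu_0,u_0\in V$. So $\log\|u\|\lesssim\Psi+\Lambda$ for all $u\in U$. By Lemma \ref{lemma.norm} and \eqref{eq.Psi},
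\[
L(U)\le\max_{u\in U}d_\T(X_P,uX_P)\lesssim\Psi+\Lambda\lesssim_\theta\ell(\mu).
\]
This proves the theorem.
\qed

\section{Applications to drift spectra}\label{sec.spectra}

\subsection{Non-elementary subgroups}

\begin{lemma}\label{lemma.finite}
Fix $m$ and $A$. Up to simultaneous conjugation, there are finitely many tuples $(u_1,\dots,u_m)$ in $\Mod(\Sigma)$ such that $\gen{u_1,\dots,u_m}$ contains a pseudo-Anosov element and $L(\{u_1,\dots,u_m\})\le A$.
\end{lemma}

\proof
Choose $X\in\T$ that each $u_i$ moves by at most $A+1$. By Theorem \ref{thm.positive}, there is a word $f$ of bounded length with $\tau(f)\ge3$. Every curve $\gamma$ intersects $f\gamma$. By Wolpert's inequality, their hyperbolic lengths on $X$ differ by a factor bounded in terms of $\Sigma$ and $A$.

The collar lemma now bounds the systole of $X$ from below. By Mumford's criterion, after conjugating the tuple we may assume that $X$ lies in a fixed compact set. Proper discontinuity leaves finitely many choices for each $u_i$. See \cite{FM} for these standard facts.
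\qed

\begin{cor}\label{cor.srw}
If $\#U\le m$ and $\gen U$ is non-elementary, then
\[
\kappa(\Sigma,m)L(U)\le\ell(\mu_U)\le L(U)
\]
for a constant $\kappa(\Sigma,m)>0$. Only finitely many conjugacy classes of such sets have drift below a given bound.
\end{cor}

\proof
The upper bound is the triangle inequality, and the lower bound is Theorem \ref{thm.main} with $\theta=1/m$. The last assertion follows from Lemma \ref{lemma.finite}.
\qed

\begin{cor}\label{cor.hom}
Let $B$ be a finite generating set of a group $\Gamma$. Let $\nu$ be a probability measure on $\Gamma$ with a finite first moment, whose support generates $\Gamma$ as a semigroup. There is $\kappa=\kappa(\Sigma,\Gamma,B,\nu)>0$ such that
\[
\ell(\rho_*\nu)\ge\kappa L(\rho(B))
\]
for every homomorphism $\rho:\Gamma\to\Mod(\Sigma)$ with non-elementary image. Only finitely many conjugacy classes of such homomorphisms have drift below a given bound.
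\end{cor}

\proof
Let $\nu'$ be the average of $\nu$ and the point mass at the identity. Some power $\nu'^{*q}$ charges every element of $B$, and $\ell(\rho_*\nu'^{*q})=(q/2)\ell(\rho_*\nu)$. Apply Theorem \ref{thm.main} to $\rho_*\nu'^{*q}$, and then Lemma \ref{lemma.finite}.
\qed

\subsection{Arbitrary subgroups}

Let $H<\Mod_0$ be finitely generated, with canonical reduction multicurve $\sigma$. For a component $Y$ of $\Sigma\setminus\sigma$ of positive complexity, let $\rho_Y:H\to\Mod(Y)$ be the restriction. Here $Y$ is regarded as a punctured surface.

\begin{lemma}\label{lemma.reducible}
Let $\mu$ be a probability measure on $H$ with a finite first moment for a word metric on $H$. Then
\[
\ell(\mu)=\max_Y\ell((\rho_Y)_*\mu),
\]
where the maximum over the empty set is $0$.
\end{lemma}

\proof
Constants in this proof may depend on $H$. Choose a filling pair $P$ in $\Sigma$ and one in each $Y$, and compute drifts with the associated norms. Applying \eqref{eq.upper} to curves in $Y$ gives $\ell(\mu)\ge\ell((\rho_Y)_*\mu)$.

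For the converse it suffices to show that
\begin{equation}\label{eq.reducible}
\|w\|\lesssim1+|w|+\max_Y\|\rho_Y(w)\|\qquad\text{for }w\in H,
\end{equation}
where $|w|$ is the word length. Indeed, $|w_n|=O(n)$ almost surely.

Fix a hyperbolic metric on $\Sigma$. The length of a curve is comparable to its intersection number with $P$, so we must bound the length of $w\gamma$ for $\gamma\in P$. This is immediate if $\gamma$ does not intersect $\sigma$. Otherwise $w\gamma$ is homotopic to a concatenation of $i(\gamma,\sigma)$ geodesic arcs, each orthogonal to $\sigma$ at both ends, alternating with paths along $\sigma$. The homotopy classes of these arcs are the images under $w$ of those for $\gamma$.

An arc in a pair of pants has bounded length. An arc in $Y$, together with the boundary curves that it meets, spans a pair of pants. The length of the arc is bounded by a constant plus the boundary length of this pair of pants. This boundary is the image under $w$ of a fixed multicurve in the closure of $Y$, so its length is $O(\|\rho_Y(w)\|)$.

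Finally, a path along a component of $\sigma$, with annular neighborhood $A$, winds at most $d_A(\gamma,w\gamma)+O(1)$ times. This is $O(1+|w|)$, because $H$ acts by isometries on the curve graph of $A$. Adding these lengths gives \eqref{eq.reducible}.
\qed

\begin{thm}\label{thm.spectrum}
For every $m\ge1$ and $A>0$, the set $\mathcal L(\Sigma,m)\cap[0,A]$ is finite.
\end{thm}

\proof
Let $\#U\le m$ and $\ell(\mu_U)\le A$. Put $H=\gen U\cap\Mod_0$, and let $\mathcal G$ be the labelled graph of Lemma \ref{lemma.return}. It has $r\le I$ vertices, and there are finitely many possibilities for it once $U$ is enumerated.

The induced walk on $\mathcal G$ is irreducible and has uniform stationary measure. So the first return time $T$ to the identity vertex has mean $r$, and each vertex is visited on average once during $[0,T)$. Let $\mu_0$ be the law of $w_T$. It has a finite first moment on $H$, and the law of large numbers gives $\ell(\mu_0)=r\ell(\mu_U)$. By Lemma \ref{lemma.reducible},
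\[
\ell(\mu_U)=\frac1r\max_Y\ell_Y,\qquad\text{where }\ell_Y:=\ell((\rho_Y)_*\mu_0)\le IA.
\]
There are finitely many topological types of $Y$. It is thus enough to show that $\ell_Y$ lies in a finite set depending only on $\Sigma$, $m$ and $A$. By Section \ref{sec.pure}, the group $\rho_Y(H)$ is trivial, or infinite cyclic and generated by a pseudo-Anosov element, or non-elementary. In the first case $\ell_Y=0$.

Suppose that $\rho_Y(h)=f^{\chi(h)}$, where $f$ is pseudo-Anosov and $\chi:H\to\Z$ is a homomorphism. Then $\ell_Y=|\E\chi(w_T)|\log\lambda(f)$. The homomorphism induced by $\chi$ on $\pi_1(\mathcal G)$ is given by summing integer weights along the edges. Each edge is traversed on average $1/\#U$ times up to time $T$. Hence $\E\chi(w_T)\in\frac1{\#U}\Z$, and
\[
\ell_Y=\frac j{\#U}\log\lambda(f)\qquad\text{for an integer }j\ge0.
\]
By the theorem of Arnoux--Yoccoz and Ivanov, finitely many such numbers lie in $[0,IA]$.

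Suppose that $\rho_Y(H)$ is non-elementary. Let $W$ be the set of first return words of length at most $2I$. Each of them has $\mu_0$-mass at least $m^{-2I}$, and $\rho_Y(W)$ generates $\rho_Y(H)$. By Theorem \ref{thm.main} for the surface $Y$, the displacement $L(\rho_Y(W))$ is bounded in terms of $\Sigma$, $m$ and $A$. By Lemma \ref{lemma.finite}, the tuple $(\rho_Y(w))_{w\in W}$ belongs to one of finitely many conjugacy classes. Since $W$ generates $\pi_1(\mathcal G)$, this tuple and the graph $\mathcal G$ determine the measure $(\rho_Y)_*\mu_0$. So $\ell_Y$ takes finitely many values.
\qed

\begin{remark}\label{remark.sharp}
Let $f$ be pseudo-Anosov. The set $\{f\}\cup\{f^j:2\le|j|\le n\}$ has drift $\log\lambda(f)/(2n-1)$, so Theorem \ref{thm.spectrum} fails without a bound on $\#U$. The sets $\{f^n,f^{-n}\}$ have drift zero and unbounded displacement, so Corollary \ref{cor.srw} fails for elementary subgroups.
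\end{remark}

Our proof uses the acylindricity of the curve graph and the intersection formula. It does not cover outer automorphism groups of free groups.

\begin{question}
Do Theorem \ref{thm.spectrum} and Corollary \ref{cor.srw} hold for ${\rm Out}(F_n)$ acting on Outer space with the Lipschitz metric?
\end{question}

\end{document}
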